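# Ising critical exponents in a holographic QCD model with a fixed action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamics of a critical end point in five-dimensional Einstein-Maxwell-scalar models of QCD. We extend an Einstein-Maxwell-dilaton model by two fully back-reacted scalars, with smooth couplings that do not depend on $T$ or $\mu$. Near a chosen point of the $T$–$\mu$ plane, the pressure of the extended model is exactly the original pressure plus a prescribed scaling function. The solutions with this pressure dominate all nearby homogeneous black branes. Every set of exponents with $\alpha>0$, $\beta>0$, $\gamma>1$ that obeys the scaling relations is obtained, including the 3D Ising values $\alpha\approx0.110$, $\beta\approx0.326$, $\gamma\approx1.237$, $\delta\approx4.790$. We also prove that a single dilaton with smooth couplings can never give these values. Further scalars can do so only if they supply a static zero mode that leaves the temperature, chemical potential, entropy and density unchanged.

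## 1 Introduction

Near a continuous phase transition, thermodynamic quantities follow power laws with universal exponents. In QCD such a transition is expected at the critical end point (CEP), where the first-order line in the $T$–$\mu$ plane terminates [1]. Let $s$ and $\rho$ be the entropy and baryon densities, and put $C_\rho=T(\partial s/\partial T)_\rho$ and $\chi_2=(\partial\rho/\partial\mu)_T$. The four thermodynamic exponents are defined by

$$
C_\rho\sim(T-T_c)^{-\alpha},\quad \Delta\rho\sim(T_c-T)^{\beta},\quad \chi_2\sim(T-T_c)^{-\gamma},\quad |\rho-\rho_c|\sim|\mu-\mu_c|^{1/\delta}. \tag{1}
$$

Here $C_\rho$ and $\chi_2$ are taken on the critical isochore $\rho=\rho_c$, $T>T_c$. The jump $\Delta\rho$ is taken across the first-order line, and the last law refers to $T=T_c$. Scaling requires

$$
\alpha+2\beta+\gamma=2,\qquad \alpha+\beta(1+\delta)=2. \tag{2}
$$

Mean-field theory gives $(\alpha,\beta,\gamma,\delta)=(0,\frac12,1,3)$. The QCD end point should instead have the 3D Ising values $(0.1101,\,0.3264,\,1.2371,\,4.790)$ [2].

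DeWolfe, Gubser and Rosen found a CEP with nearly mean-field exponents in the Einstein-Maxwell-dilaton (EMD) system [3]. Chen, Li and Huang [4] obtained $(0,0.54,1.05,2.97)$ in the model of Yang and Yuan [5], and asked whether the full back-reaction of chiral dynamics could lead beyond mean field. A later high-precision calculation again gave mean-field values [6], which are usually attributed to the large-$N_c$ limit [3,7]. On the other hand, Zhao et al. reported the fit $(0.113,0.322,1.243,4.854)$ in a smooth single-dilaton model [8]. Other deviations have been reported in a magnetic field [9].

Non-classical exponents are known in related settings. They arise from non-integer powers in the action [10], from cubic or multicritical Landau potentials [11], and at zero temperature or singular horizons [12]. The proposal closest to ours is that of Chen, He, Huang and Li [13]. They change $\beta$ by inserting a power of $T_c-T$ into the dilaton background of a probe model, and leave the back-reacted problem open. To our knowledge, no fixed action has been shown to have a CEP with the Ising exponents.

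In this work we construct such actions (Theorem 1), and identify a condition that any such action must meet (Theorem 2). The construction is a form of potential reconstruction [5,14]. That method normally produces a potential that depends on the state. We remove the dependence by turning the two labels of the state into bulk fields. The exponents are inputs of the construction, so the result is an existence theorem and not a derivation of Ising universality from fluctuations.

The model and its CEP are constructed in Sec. 2. Section 3 extracts the exponents and proves the obstruction, and Sec. 4 concludes.

## 2 Einstein-Maxwell-scalar system and its critical end point

We set $16\pi G_5=1$ and consider $n$ neutral scalars with action

$$
S=\int d^5x\sqrt{-g}\left[\mathcal R-\tfrac12G_{ij}(\Phi)\,\partial_\mu\Phi^i\partial^\mu\Phi^j-V(\Phi)-\tfrac14f(\Phi)F^2\right]. \tag{3}
$$

The couplings are smooth, meaning $C^\infty$, with $G_{ij}$ positive definite and $f>0$. The point $\Phi=0$ is an AdS vacuum of unit radius, and the dual operators have dimensions $2<\Delta_i<4$. The EMD system is the case $n=1$, $\Phi=\phi$, $G=1$.

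For homogeneous black branes we take the gauge field $A(r)\,d\tau$ and the metric

$$
ds^2=-\frac{N^2M}{r^2}d\tau^2+\frac{r^2}{M}dr^2+r^2d\vec x^{\,2}.
$$

A dot denotes the derivative with respect to $u=\ln r$. Put $|\dot\Phi|^2=G_{ij}\dot\Phi^i\dot\Phi^j$ and $U=V+\rho^2/(2fr^6)$. The Einstein and Maxwell equations are

$$
\dot N=\tfrac16N|\dot\Phi|^2,\qquad 3\dot M+\tfrac12M|\dot\Phi|^2+r^4U=0,\qquad \dot A=\frac{N\rho}{fr^2}, \tag{4}
$$

and the scalar equations are

$$
\mathcal E_i\equiv\frac{d}{du}\big(NMG_{ij}\dot\Phi^j\big)-\tfrac12NM\,\partial_iG_{jk}\dot\Phi^j\dot\Phi^k-Nr^4\partial_iU=0. \tag{5}
$$

The remaining Einstein equation follows from the Bianchi identity. At the horizon $M=A=0$, $s=4\pi r_H^3$ and $T=N\dot M/s$. At the boundary $N=1$ and $A=\mu$.

We will need the radial form of the first law [15] without assuming (5). Take a configuration obeying (4), and a variation at fixed $u$ that preserves the second equation of (4). Multiplying the varied equation by $N$ and using the other two gives

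$$
\dot\Theta=\mathcal E_i\,\delta\Phi^i,\qquad \Theta\equiv3N\delta M+NMG_{ij}\dot\Phi^i\delta\Phi^j+A\,\delta\rho. \tag{6}
$$

One allowed variation is the rescaling $\delta\Phi=\dot\Phi$, $\delta M=\dot M-4M$, $\delta\rho=-3\rho$. In terms of the blackening factor $B=N^2M/r^4$, it gives

$$
3\dot Q=\mathcal E_i\dot\Phi^i,\qquad Q\equiv r^4\dot B/N-\rho A. \tag{7}
$$

On solutions, $\Theta$ and $Q$ are therefore independent of $u$. For regular black branes their horizon values are

$$
\Theta=-T\delta s,\qquad Q=Ts. \tag{8}
$$

We use two standard facts about the asymptotic problem.

**(A)** Black branes with $T>0$ depend smoothly on their horizon data $(r_H,\Phi_H,\rho)$. Solutions that tend to the AdS vacuum are smoothly and uniquely parametrized by the sources $J_i$, the expectation values $O_i$, and $\mu$, $\rho$, $w\equiv\lim r^4\dot B/N$. The latter statement follows from the normal form of a smooth flow at a sink [16]. In the variables $(\Phi,\dot\Phi,M/r^4,\rho/r^3)$ the radial flow is autonomous, and its eigenvalues at the vacuum are $\Delta_i-4$, $-\Delta_i$, $-4$ and $-3$.

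**(B)** Holographic renormalization [17] gives a pressure $P$ that is smooth in these boundary data and satisfies

$$
\Theta(\infty)=\delta(P-w)+\mu\,\delta\rho-O_i\,\delta J_i. \tag{9}
$$

If only the dilaton has a source, denoted $\Lambda$, the trace identity is

$$
4P=w+(4-\Delta)\Lambda O_\phi+\mathcal A(\Lambda), \tag{10}
$$

where the anomaly $\mathcal A$ is independent of the state.

For black branes, (8) and (9) give $w=Ts+\mu\rho$ and

$$
dP=s\,dT+\rho\,d\mu+O_i\,dJ_i. \tag{11}
$$

We now fix any smooth EMD model $(V_0,f_0)$, called the seed, and one of its black branes. Its source is $\Lambda>0$, its dilaton profile is $\phi_0(u)$, and its thermodynamic data are $T_c>0$, $\mu_c$, $s_c$ and $\rho_c>0$. We assume:

- **(S1)** $\dot\phi_0<0$ outside the horizon.
- **(S2)** $(\Lambda,T,\mu)$ are local coordinates on the black branes of the seed.

By (S2), the seed has a smooth pressure $P_0(T,\mu)$ near this state, which is not critical. Both conditions hold, for example, at high temperature and sufficiently small $\mu>0$, where the solution is a small perturbation of AdS-Schwarzschild.

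**Proposition.** *Let $T,\mu,s,\rho,P$ be smooth functions of $y\in\mathbb R^2$ near $y=0$, with $dP=s\,dT+\rho\,d\mu$. Suppose that at $y=0$ they take the seed values and have zero first derivatives. Then there is a smooth action (3), with scalars $\phi$ and $Y\in\mathbb R^2$, such that:*

1. *$Y=0$ is a consistent truncation, which reproduces the seed model.*
2. *For every small $y$ there is a regular black brane with dilaton source $\Lambda$, no source for $Y$, and the given thermodynamic quantities. It has $Y_H=O_Y=y$, and $\phi_H$ equals its seed value.*

**Proof.** *Step 1: inner and outer solutions.* First add to the seed two canonical massless scalars $Y$. The inner solution has $Y=y$ constant, the seed value of $\phi_H$, and $r_H$ and $\rho$ fixed by $s(y)$ and $\rho(y)$. We use the freedom to rescale $(N,A)$ to make its temperature $T(y)$. It obeys (8).

Next add instead two canonical scalars with potential $-\frac32|Y|^2$, so that $\Delta_Y=3$. The outer solution is specified through (A). It has source $\Lambda$, no source for $Y$, $O_Y=y$, the given $\mu(y)$ and $\rho(y)$, and $w=Ts+\mu\rho$. We choose $O_\phi$ from (10) so that its pressure is $P(y)$. It need not have a horizon. Nevertheless it obeys (8) for variations of $y$, because

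$$
Q=w-\mu\rho=Ts,\qquad \Theta=\delta(P-w)+\mu\,\delta\rho=-T\delta s.
$$

Both families reduce to the seed brane at $y=0$. In both, $N$, $B$ and $\phi$ differ from their seed values by $O(|y|^2)$, since the thermodynamic data are stationary at $y=0$ and $Y$ back-reacts quadratically. The outer family has $Y=\psi_{\rm out}(u)\,y+O(|y|^2)$, where $\psi_{\rm out}$ is asymptotically a positive multiple of $r^{-3}$.

*Step 2: interpolation.* Choose $u_H<u_1<u_2<u_3<u_4$ with $\psi_{\rm out}>0$ on $[u_1,\infty)$. Let $\eta(u)\in[0,1]$ be smooth, with $\eta=0$ for $u\le u_2$ and $\eta=1$ for $u\ge u_3$. For $X=N,B,\phi,Y$ define

$$
X(u,y)=(1-\eta)X_{\rm in}+\eta X_{\rm out},
$$

and then put

$$
M=\frac{r^4B}{N^2},\qquad A=\frac1\rho\Big(\frac{r^4\dot B}{N}-Ts\Big). \tag{12}
$$

Since both families have $Q=Ts$, this $A$ agrees with the inner one for $u\le u_2$ and with the outer one for $u\ge u_3$.

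At $y=0$, the map $(u,y)\mapsto(\phi,Y)$ has Jacobian matrix $\mathrm{diag}(\dot\phi_0,\psi,\psi)$, where $\psi=1-\eta+\eta\psi_{\rm out}>0$. By (S1), $(u,y)$ with $u_1<u<u_4$ and $y$ small are therefore coordinates on a thin tube in field space. Each point of the tube lies on exactly one member of the family.

*Step 3: the couplings.* In these coordinates, with $\partial_a=\partial/\partial y^a$, define

$$
\begin{aligned}
G_{uu}&=\frac{6\dot N}{N},&\qquad G_{ua}&=-\frac{T\partial_as+3N\partial_aM+A\,\partial_a\rho}{NM},\\[2pt]
G_{ab}&=\partial_a\phi\,\partial_b\phi+\partial_aY\cdot\partial_bY,& f&=\frac{N\rho}{r^2\dot A},\\[2pt]
V&=-\frac{3}{Nr^4}\frac{d(NM)}{du}-\frac{\rho^2}{2fr^6}.
\end{aligned} \tag{13}
$$

These are smooth functions on field space. For $u\le u_2$ they equal the couplings of the inner theory, and for $u\ge u_3$ those of the outer theory, because there they merely restate (4) and (8).

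By Step 1, $V=V_0(\phi)+O(|Y|^2)$ and $f=f_0(\phi)+O(|Y|^2)$. Also $G_{uu}=\dot\phi_0^2+O(|y|^2)$ and $G_{ua}=O(|y|)$, and the flat metric $d\phi^2+dY^2$ obeys the same two estimates. In Cartesian coordinates this gives

$$
G_{\phi\phi}=1+O(|Y|^2),\qquad G_{\phi Y}=O(|Y|),\qquad G_{YY}=\mathbb 1+O(|Y|^2). \tag{14}
$$

Hence $G$ and $f$ are positive on a thin enough tube.

*Step 4: extension to all field values.* Take the reference couplings

$$
d\phi^2+dY^2,\qquad f_0(\phi),\qquad V_0(\phi)-\tfrac32\,\omega(\phi)|Y|^2.
$$

Here $\omega$ is smooth, equals $1$ at small $\phi$ and $0$ at large $\phi$, and varies only strictly between $\phi_0(u_3)$ and $\phi_0(u_2)$. On a thin tube, (13) differs from the reference couplings only for $u_2<u<u_3$.

Let $\zeta(y)\in[0,1]$ be a cutoff supported inside the tube and equal to $1$ near $y=0$. The final couplings are $\zeta$ times (13) plus $1-\zeta$ times the reference couplings, and they equal the reference couplings outside the tube. They are smooth on $\mathbb R^3$, with $G$ and $f$ positive. By (14) and the estimates on $V$ and $f$, the action has no term linear in $Y$. This proves claim 1.

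*Step 5: the field equations.* Let $y$ be small. For $u\notin(u_1,u_4)$, (S1) keeps the configuration in a region where the couplings are those of the inner or outer theory, so it solves the equations there.

On the tube, the definitions of $G_{uu}$, $V$ and $f$ are exactly the three equations (4). Thus (6) and (7) apply. The definition of $G_{ua}$ says that $\Theta=-T\partial_as$ for the variation $\partial_a$, and (12) says that $Q=Ts$. Both are independent of $u$, so

$$
\mathcal E_i\,\partial_a\Phi^i=0,\qquad \mathcal E_i\dot\Phi^i=0.
$$

The three vectors $\dot\Phi,\partial_1\Phi,\partial_2\Phi$ span the tangent space, and so $\mathcal E_i=0$. The horizon data are those of the inner solution and the boundary data those of the outer one. This proves claim 2. ∎

The Proposition does not require $y\mapsto(T,\mu,s,\rho)$ to be an immersion. This is what allows smooth couplings to produce a singular equation of state.

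Fix $0<\alpha<1$ and $\beta>0$ with $\gamma=2-\alpha-2\beta>0$, and define $\delta$ by (2). Write $x=(e,m)$ for the energy-like and magnetization-like densities, and $k=(t,h)$ for their conjugate fields. Let $\Gamma(x)$ be smooth and positive for $x\ne0$, with $\Gamma(0)=0$, and put

$$
\Gamma(\lambda^{1-\alpha}e,\lambda^\beta m)=\lambda^{2-\alpha}\Gamma(e,m),\qquad P_s(k)=\max_x\,[\,k\cdot x-\Gamma(x)\,]. \tag{15}
$$

The second derivatives of $\Gamma$ scale with the positive powers $\alpha$, $1-\beta$ and $\gamma$. Hence $\Gamma$ is $C^2$ and its Hessian vanishes at the origin. As in phenomenological equations of state with a critical point [18], we set $k=L\,(T-T_c,\mu-\mu_c)$, where $L$ is any invertible matrix.

**Theorem 1.** *For every such seed, $\Gamma$ and $L$, there is a smooth three-scalar action (3) that truncates to the seed and has the following property. Consider all homogeneous black branes near the seed brane, with source $\Lambda$ and no source for $Y$. For $(T,\mu)$ near $(T_c,\mu_c)$, the largest pressure among them is exactly*

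$$
P(T,\mu)=P_0(T,\mu)+P_s(t,h). \tag{16}
$$

**Proof.** *The solutions.* With $\hat y=y/|y|$ and $\lambda=e^{-1/|y|^2}$, define

$$
x(y)=(\lambda^{1-\alpha}\hat y_1,\ \lambda^\beta\hat y_2),\qquad k(y)=\nabla\Gamma(x(y)). \tag{17}
$$

The map $y\mapsto x(y)$ is a homeomorphism between neighborhoods of the origin. By homogeneity,

$$
\Gamma(x(y))=\lambda^{2-\alpha}\Gamma(\hat y),\qquad k(y)=\big(\lambda\,\partial_e\Gamma(\hat y),\ \lambda^{\beta\delta}\partial_m\Gamma(\hat y)\big).
$$

Each of these functions, and each component of $x(y)$, is a positive power of $e^{-1/|y|^2}$ times a smooth function of $\hat y$. They are therefore smooth at $y=0$, where all their derivatives vanish.

Let $k(y)$ determine $T(y)$ and $\mu(y)$, and set

$$
(s,\rho)=\nabla P_0+L^{\mathsf T}x,\qquad P=P_0+k\cdot x-\Gamma(x). \tag{18}
$$

Since $k=\nabla\Gamma$, we have $dP=s\,dT+\rho\,d\mu$. The Proposition now supplies the action and a family of solutions.

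For small $k$, the maximum in (15) is attained at a small $x$, at which $\nabla\Gamma(x)=k$. This $x$ equals $x(y)$ for some small $y$. Thus the pressure (16) is attained within the family.

*No nearby solution has a higher pressure.* Allow arbitrary sources, and consider the map from the five horizon data $(r_H,\phi_H,\rho,Y_H)$ to $(\Lambda,T,\mu,O_Y)$. We compute its derivative at the seed brane.

Variations of $(r_H,\phi_H,\rho)$ stay within $Y=0$, and by (S2) they map isomorphically onto $(\delta\Lambda,\delta T,\delta\mu)$. Variations of $Y_H$ are tangent to the family, and give $\delta O_Y=\delta Y_H$ with $\delta\Lambda=\delta T=\delta\mu=0$. The derivative is therefore invertible. At fixed $\Lambda$, all nearby black branes are smoothly labelled by $y=O_Y$ and $k$.

Define the smooth function

$$
\Xi(y,k)=P-J_Y\cdot y-P_0.
$$

It equals $P-P_0$ whenever $J_Y=0$. By (11) and (18), on the family,

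$$
\Xi(y,k(y))=k(y)\cdot x(y)-\Gamma(x(y)),\qquad \nabla_k\Xi(y,k(y))=x(y).
$$

Write $x=x(y)$ and $\xi=k-k(y)$. By Taylor's theorem there is a constant $C>0$ such that, near the origin,

$$
\Xi(y,k)\le k\cdot x-\Gamma(x)+C|\xi|^2. \tag{19}
$$

Now shrink the neighborhood until the Hessian of $\Gamma$ has norm at most $1/(4C)$ on the segment from $x$ to $x'=x+4C\xi$. This is possible because the Hessian vanishes at the origin. Using $x'$ as a trial point in (15) gives

$$
P_s(k)\ge k\cdot x-\Gamma(x)+4C|\xi|^2-\frac{|4C\xi|^2}{8C}=k\cdot x-\Gamma(x)+2C|\xi|^2. \tag{20}
$$

Together, (19) and (20) give

$$
\Xi(y,k)\le P_s(k)-C|k-k(y)|^2.
$$

Every nearby solution with $J_Y=0$ therefore has pressure at most (16). Equality holds only for members of the family for which $x(y)$ maximizes (15). ∎

The comparison includes the seed's own branch $Y=0$. That branch remains a solution, but it is subdominant at every nearby $(T,\mu)\neq(T_c,\mu_c)$.

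## 3 Holographic critical exponents at the CEP

We now choose $\Gamma$ so that (16) has a first-order line ending at $(T_c,\mu_c)$. Take any exponents obeying (2) with $\alpha>0$, $\beta>0$ and $\gamma>1$. These conditions imply $\alpha<1$ and $\beta<\frac12$. We use the linear parametric model of Schofield, Litster and Ho [19],

$$
t=R(1-q\theta^2),\quad h=R^{\beta\delta}\theta(1-\theta^2),\quad m=R^\beta\theta,\quad e=R^{1-\alpha}(e_0+e_2\theta^2), \tag{21}
$$

with $R\ge0$, $|\theta|\le1$ and

$$
q=\frac{\gamma-2\beta}{\gamma(1-2\beta)}>1,\qquad e_0=\frac{\gamma(\gamma-1)}{2\alpha(1-\alpha)q},\qquad e_2=-\frac{\gamma(1-2\beta)}{2\alpha}.
$$

Put

$$
D=1-(1-2\beta/\gamma)\theta^2>0,\qquad \kappa=\frac{2\beta\delta-3}{1-2\beta}>-1.
$$

Writing $[a,b]=\partial(a,b)/\partial(R,\theta)$, direct differentiation gives

$$
\begin{aligned}
[e,t]&=-[m,h]=\gamma R^{1-\alpha}\theta D,&\qquad [t,m]&=R^\beta D,\\
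[t,h]&=R^{\beta\delta}(1+\kappa\theta^2)D,& [e,m]&=(1-\alpha)e_0R^{\beta-\alpha}D.
\end{aligned}
$$

The first relation shows that $e\,dt+m\,dh=dP_s$, where $P_s=(te+\beta\delta hm)/(2-\alpha)$. The others give

$$
\chi_s\equiv\Big(\frac{\partial m}{\partial h}\Big)_t=\frac{R^{-\gamma}}{1+\kappa\theta^2},\qquad C_s\equiv\Big(\frac{\partial e}{\partial t}\Big)_m=(1-\alpha)e_0R^{-\alpha}. \tag{22}
$$

The parametrization covers the $(t,h)$ plane once, except that the half-line $h=0$, $t<0$ is reached from both $\theta=1$ and $\theta=-1$. Off this half-line the Hessian of $P_s$ is positive definite, with determinant $C_s\chi_s$. Across it, $P_s$ is continuous and $m$ jumps upward. Thus $P_s$ is strictly convex, with minimum $0$ at the origin.

To bring $P_s$ into the form (15), let $\Gamma_0$ be its Legendre transform. This function has the required homogeneity and is positive away from the origin. On the one-phase region it is smooth up to the boundary, with positive definite Hessian.

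The two-phase region is filled by the segments $|m|<R^\beta$ at fixed $e$, and $\Gamma_0$ is constant on each of them. These segments have $e<0$, because $te=(2-\alpha)P_s>0$ on the half-line. Consider the segment at $e=-1$. At its two ends, $\partial_m\Gamma_0=0$ and the one-sided derivative $\partial_m^2\Gamma_0$ is positive. We can therefore continue $\Gamma_0(-1,m)$ smoothly from outside into the segment, staying strictly above the constant value.

Extending this continuation by homogeneity gives a function $\Gamma\ge\Gamma_0$ that is smooth away from the origin and equals $\Gamma_0$ outside the two-phase region. Its Legendre transform is still $P_s$, so Theorem 1 applies. The same argument works for any scaling function with positive definite Hessian that is smooth up to the coexistence line.

For definiteness, take $t=T-T_c$ and $h=\mu-\mu_c+\sigma(T-T_c)$, in units $\Lambda=1$. The first-order line is then $h=0$, $T<T_c$, with arbitrary slope $\sigma$. From (16),

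$$
\rho=\partial_\mu P_0+m,\qquad \chi_2=\chi_s+O(1).
$$

First, we compute the specific heat from $C_\rho/T=\det(\mathrm{Hess}\,P)/\chi_2$. Since $\det L=1$ and the entries of $\mathrm{Hess}\,P_s$ are $O(R^{-\gamma})$, the determinant equals $C_s\chi_s+O(R^{-\gamma})$. On the critical isochore, $m=\rho_c-\partial_\mu P_0=O(R)$. Hence $\theta\to0$ and $R\simeq T-T_c$ there, and

$$
C_\rho\simeq T_c(1-\alpha)e_0\,(T-T_c)^{-\alpha}. \tag{23}
$$

Next, the coexisting phases have $\theta=\pm1$ and $T_c-T=(q-1)R$. The density jump is exactly

$$
\Delta\rho=2\Big(\frac{T_c-T}{q-1}\Big)^{\beta}. \tag{24}
$$

For the susceptibility on the critical isochore, (22) gives

$$
\chi_2\simeq(T-T_c)^{-\gamma}. \tag{25}
$$

Finally, on the critical isotherm $\theta^2=1/q$ and $h=\mu-\mu_c$, so

$$
|\rho-\rho_c|\simeq q^{-1/2}\left[\frac{q^{3/2}}{q-1}\,|\mu-\mu_c|\right]^{1/\delta}. \tag{26}
$$

Equations (23)–(26) show that the model has exactly the chosen exponents. The Ising values satisfy $\alpha>0$ and $\gamma>1$, and so they are realized:

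$$
\alpha\approx0.110,\qquad \beta\approx0.326,\qquad \gamma\approx1.237,\qquad \delta\approx4.790. \tag{27}
$$

We now show why the usual models cannot behave in this way. Call a nonzero first-order variation of the horizon data a *hidden zero mode* if it leaves the sources and all of $T,\mu,s,\rho$ unchanged. The critical brane constructed above has two, namely the variations of $Y_H$.

**Theorem 2.** *Consider a smooth action (3) with a CEP described by a regular black brane at $T_c>0$, to which the nearby equilibrium states converge. Suppose that along the critical isochore $\chi_2\to\infty$ while $(\partial\mu/\partial T)_\rho$ stays bounded. If the critical brane has no hidden zero mode, then the exponents (1), when they exist, satisfy one of the following:*

*(a) $C_\rho$ remains finite, $\gamma$ is a positive integer and $\delta$ is an odd integer;*

*(b) $\alpha=1-1/j$ for an integer $j\ge2$.*

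*A single-dilaton model with $\Lambda\ne0$ never has a hidden zero mode.*

**Proof.** We begin with the last statement. For a hidden zero mode, $\delta w=\delta(Ts+\mu\rho)=0$, and (11) gives $\delta P=0$. For $n=1$, (10) then gives $\delta O_\phi=0$. All the boundary data in (A) are stationary, so the variation vanishes identically.

For general $n$, let $K$ be the space of variations of the $n+2$ horizon data that fix the $n$ sources. Then $\dim K\ge2$. With no hidden zero mode, $K$ maps injectively to $(\delta T,\delta\mu,\delta s,\delta\rho)$. By (11), the symplectic form $ds\wedge dT+d\rho\wedge d\mu$ vanishes on the image, so $\dim K=2$. By the implicit function theorem, the solutions at fixed sources form a smooth surface $\Sigma$ in $(T,\mu,s,\rho)$ space through the CEP.

Write $\mu'=(\partial\mu/\partial T)_\rho$, so that the Maxwell relation reads $(\partial s/\partial\rho)_T=-\mu'$. Along the isochore, the tangent plane of $\Sigma$ is spanned by

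$$
(0,\ 1/\chi_2,\ -\mu',\ 1),\qquad (1,\ \mu',\ C_\rho/T,\ 0).
$$

Take a sequence $T\to T_c$ along which $\mu'$ converges and $C_\rho$ either converges or tends to infinity.

If $C_\rho$ converges, the limiting plane projects isomorphically onto $(T,\rho)$. Then $s(T,\rho)$ and $\mu(T,\rho)$ are smooth at the CEP, and so are $C_\rho$ and $1/\chi_2=\partial_\rho\mu$. A smooth function that vanishes as a power does so with an integer power. Applied to $\partial_\rho\mu(T,\rho_c)$ and to $\mu(T_c,\rho)-\mu_c$, this makes $\gamma$ and $\delta$ integers. Stability on both sides of $\rho_c$ makes $\delta$ odd.

If $C_\rho\to\infty$, the limiting plane is the $(s,\rho)$ plane. Then $T(s,\rho_c)$ is smooth, with zero first derivative at $s_c$. The law $C_\rho\sim(T-T_c)^{-\alpha}$ gives $T-T_c\sim(s-s_c)^{1/(1-\alpha)}$. Hence $1/(1-\alpha)$ is an integer $j\ge2$. ∎

The Taylor expansion in this proof is Landau's argument, which has been applied to black holes before, for example in [20]. What is added here is that the smoothness of $\Sigma$ is derived from the bulk equations, with no genericity assumption when there is one dilaton.

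Theorem 2 excludes $0<\alpha<\frac12$. The action of [8] has one dilaton of dimension three and smooth couplings. The value $\alpha=0.113$ fitted there can therefore describe a finite fitting range, but it cannot be the limiting exponent on the critical isochore. The anisotropic solutions of [9] lie outside our ansatz.

The reconstructed potential of [4,5] depends on the state, so that model needs a separate check. Its $T$, $s$ and $\rho$ are explicit analytic functions of the horizon position $z_H$ and of $\mu$. In the notation of [4], with warp factor $A(z)$ and parameter $c>0$,

$$
\rho=\frac{c\mu}{1-e^{cz_H^2}},\qquad \partial_\mu T\propto-\mu\int_0^{z_H}z^3e^{-3A(z)}\big(e^{cz_H^2}-e^{cz^2}\big)\,dz,
$$

where the omitted factor is positive. Thus $\partial_\mu T$ and $\partial_{z_H}\rho$ are nonzero for $\mu\ne0$. At the CEP $\partial_{z_H}T=0$, so the Jacobian $\partial(T,\rho)/\partial(z_H,\mu)=-\partial_\mu T\,\partial_{z_H}\rho$ does not vanish. The conclusion of case (a) follows. The fits of [4] then select the integers $\gamma=1$ and $\delta=3$, for which the equal-area rule gives $\beta=\frac12$.

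## 4 Conclusion

We have constructed classical two-derivative holographic models with smooth, state-independent couplings whose CEP has exactly the 3D Ising thermodynamic exponents. More generally, any scaling equation of state of the form (15) can be added to the pressure of an EMD model, near any state satisfying (S1) and (S2). Classical gravity with a regular horizon therefore does not by itself force mean-field exponents.

This answers the question of [4] for actions of the form (3). Back-reacted scalars can take the exponents beyond mean field, but back-reaction alone is not enough. Ising exponents require a hidden zero mode, and a single dilaton cannot provide one.

The construction has definite limits. The couplings are finely tuned, and they are smooth but not real-analytic. The fields $Y$ are dual to dimension-three operators, which we have not identified with quark condensates. Dominance is proved among nearby homogeneous black branes; distant branches and inhomogeneous phases have not been examined. We make no claim about the correlation exponents $\nu$ and $\eta$ or about $1/N_c$ corrections. It remains open whether one extra scalar is sufficient.
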